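\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\HH}{\mathbf H}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}
\begin{document}
\title{\huge Kummer Generators from One Cyclotomic Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $F_n$ be the $n$th level of the cyclotomic
$\Z_p$-extension of an imaginary quadratic field $F_0$. For $p=3$ and $n=1$,
Hubbard and Washington found units that give the Kummer generators of the
unramified cyclic extensions of degree $p$, provided that $3$ divides neither the
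discriminant of $F_0$ nor the class number of the reflected real field. We remove
all of these restrictions. After one auxiliary prime is introduced, the possible
Kummer generators have a basis consisting of explicit derivatives of a cyclotomic
unit. The ramification of the basis elements determines the $p$-rank of the class
group of every $F_n$, and the auxiliary field has the least possible degree. We
also generate the whole Hilbert $p$-class field of $F_n$ by roots of cyclotomic units.
\end{abstract}

Let $F_0=\Q(\sqrt{-d})$, let $h^+$ be the class number of $K_0=\Q(\sqrt{3d})$, and
let $F_1$ and $K_1$ be the first levels of their cyclotomic $\Z_3$-extensions.
Assuming $3\nmid d$ and $3\nmid h^+$, Hubbard and Washington \cite[Theorem 2]{HW}
found a chain of three units of $K_1$, linked mod cubes by $1-\tau$, where $\tau$
generates $\Gal(K_1/K_0)$. The 3-rank of the class group of $F_1$ is the number of
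members of the chain whose cube roots give unramified extensions of $F_1(\zeta_3)$.
If $3\mid h^+$, the ideal classes of $K_1$ supply more candidates for Kummer
generators, and the candidates no longer form a single chain. What takes the place
of the three units?

We answer this for every odd prime $p$, every imaginary quadratic field, and every
level $n$, with no hypothesis on class numbers. The candidates form $r+1$ chains,
where in the setting above $r$ is the 3-rank of the class group of $K_0$. For a
prime $\ell$, let $k$ be the subfield of $\Q(\zeta_\ell)$ whose degree is the least
power of $p$ exceeding $r$, and let $\sigma$ generate its Galois group. In Section 6
we prove that, for a set of $\ell$ of positive density, the members of all the chains
can be taken to be
$$
\eta^{(\tau-1)^u(\sigma-1)^v}
$$
for explicit pairs $(u,v)$, where $\eta$ is the standard cyclotomic unit at a
sufficiently high level of the $\Z_p$-extension of $K_0k$. The same $\ell$ works for
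all $n$, and the rank of the class group of $F_n$ is found by counting the ramified
members of each chain. The result of \cite{HW} is the case $p=3$, $n=1$, $r=0$, in
which $k=\Q$.

In Section 7 we pass from exponent $p$ to the whole Hilbert $p$-class field.
In Section 8 we show that the degree of $k$ cannot be lowered. One may ask whether
$k$ can be dropped if all units, rather than cyclotomic units, are allowed. This
amounts to Greenberg's conjecture, which we do not prove.

When $r=0$, the passage to general $p$ and $n$ follows classical lines (compare
\cite[\S 10.3]{Wa}), so the main point is the case $r>0$. Ichimura \cite{Ich} studies
the unramified extensions that come from units of the tower itself. Chocian \cite{Ch}
obtains Kummer generators from cyclotomic units of $\Q(\zeta_{3p})$ for certain $p<500$,
checking by computation that they are not $p$th powers. Criteria for the size of the
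$\lambda$-invariant are given in \cite{Kn} and \cite{Qi}; ours, Theorem 1(c), is close to the
theorem of Iwasawa and Gillard \cite{Gi} on local units modulo cyclotomic units.

The operators $(\sigma-1)^v$ are essentially the derivatives of Kolyvagin and Darmon
\cite{Da}. Bases of Selmer groups have been made from Kolyvagin classes (see \cite{Zh},
\cite{Sa}), using a number of auxiliary primes that grows with the rank. The use of a
single inert prime was suggested by Gras \cite{Gr} in connection with capitulation.
We choose this prime in Section 4 by a form of R\'edei reciprocity (cf.\ \cite{St}).
In Section 5 we regard a cyclotomic unit as a vector of minors, a point of view that
comes from the equivariant main conjecture \cite{BG}, although we need only the
classical one.

\section{Preliminaries}

Fix an odd prime $p$ and an imaginary quadratic field $F_0$ with character $\psi$.
Let $\B_n$ be the $n$th level of the $\Z_p$-extension of $\Q$, let $\tau$ generate
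$\Gamma=\Gal(\B_\infty/\Q)$, and let $A_n$ be the $p$-class group of $F_n=F_0\B_n$.
If $F_0\subseteq\Q(\zeta_p)$, then its class number is less than $p$ and it has one prime
above $p$, so every $A_n$ is trivial. We therefore assume $F_0\not\subseteq\Q(\zeta_p)$.
Let $f>1$ be the prime-to-$p$ part of the conductor of $\psi$.

Let $\omega$ be the Teichm\"uller character and let $K_0$ be the real cyclic field
belonging to $\chi=\omega\psi$. Put $K_n=K_0\B_n$ and $L_n=F_n(\zeta_p)$. Let $\delta=1$
if $p$ splits completely in $K_0$, and $\delta=0$ otherwise. The case $\delta=1$ can
occur only when $p=3$ and 3 ramifies in $F_0$.

Let $W_n$ be the group of classes in the $\chi$-eigenspace of
$K_n^\times/(K_n^\times)^p$ whose valuations at all primes not above $p$ are divisible
by $p$. When $\delta=1$, we also require them to be local norms from $K_{n+1}$ above
$p$. We say that $\alpha$ is \emph{unramified over $L_n$} if $L_n(\alpha^{1/p})/L_n$ is
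everywhere unramified, and we let $V_n$ be the group of such classes in the
$\chi$-eigenspace. We will see that $V_n\subseteq W_n$. The maps $W_n\to W_{n+1}$ are
injective, since $\zeta_p\notin K_{n+1}$. Put
$$
W=\bigcup W_n,\qquad V=\bigcup V_n,\qquad r=\dim W_0-1 .
$$
Since $p$ does not divide the class number of $\B_n$, Kummer theory gives
$V_n\simeq\Hom(A_n,\mu_p)$. By the Ferrero--Washington theorem and
\cite[Corollary 13.29]{Wa}, $\varprojlim A_n\simeq\Z_p^\lambda$. Hence
$$
\dim V_n=\rank A_n,\qquad \dim V=\lambda .
$$
Let $E_n$ and $A(K_n)$ be the unit group and the $p$-class group of $K_n$. When
$\delta=0$, the valuations above $p$ are also divisible by $p$, so there is an exact sequence
\begin{equation}\label{unitseq}
0\to (E_n/E_n^p)^\chi\to W_n\to A(K_n)^\chi[p]\to 0 .
\end{equation}
In this case $\dim W_n=p^n+\rank A(K_n)^\chi$ and $r=\rank A(K_0)^\chi$.

Let $\ell\equiv1\pmod p$ be a prime that is inert in $F_0$. A subfield
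$k\subseteq\Q(\zeta_\ell)$ of $p$-power degree $m$ will be called \emph{admissible} if
every prime dividing $fp$ splits completely in $k$. We allow $k=\Q$. Let $\sigma$
generate $\Gal(k/\Q)$, let $q=p^t$ with $t\ge1$, and write
$$
T=\tau-1,\quad S=\sigma-1,\quad S_m=(1+S)^m-1,\quad R=(\Z/q\Z)[[T,S]].
$$
Then $R_m=R/S_mR$ is the completed group ring of $\Gal(\B_\infty k/\Q)$. Let $\m$ be
the maximal ideal of $R$, and let $\Omega=\F_p[[T]]$.

For a finite $R_m$-module $N$, let $\widetilde N=N\otimes\mu_q\otimes\chi^{-1}$, where an
element of $G_\Q$ acts on $N$ by the inverse of its image in $\Gal(\B_\infty k/\Q)$.
Every composition factor of $\widetilde N$ is $\F_p(\psi)$, and the Cartier dual of
$\F_p(\psi)$ is $\F_p(\chi)$. For $N_n=R_m/(\tau^{p^n}-1)$, Shapiro's lemma and Kummer theory give
$$
H^1(\Q,\widetilde N_n)=\left((K_nk)^\times/((K_nk)^\times)^q\right)^\chi .
$$
Projections between these group rings correspond to norms, and multiplications by norm
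elements correspond to inclusions of fields.

\begin{lemma}\label{locallemma}
(a) If $v\mid f\ell$, then $H^1(\Q_v,\widetilde N)=0$.\newline
(b) If $\delta=1$, then $H^1(\Q_p,\widetilde N)\simeq N\oplus N[T]$, naturally for
maps of $\Z_p[[T]]$-modules.
\end{lemma}
\begin{proof}
For $v\mid f\ell$, both $\psi$ and $\chi$ are nontrivial on the decomposition group.
Thus $H^0=H^2=0$ by local duality, and (a) follows from the Euler characteristic formula.

In (b), we have $\widetilde N=N(1)$ locally, and the decomposition group acts on $N$
through $\Gamma$. Let $\mathcal G=\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$. The maximal abelian
pro-$p$ extension of $\Q_p(\mu_{p^\infty})$ has Galois group
$\Z_p[[\mathcal G]]\oplus\Z_p(1)$ by \cite[(11.2.4)]{NSW}. Since the torsion subgroup of
$\mathcal G$ has no invariants in $N(1)$, restriction identifies $H^1(\Q_p,N(1))$ with
the $\mathcal G$-homomorphisms from this Galois group to $N(1)$.
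\end{proof}

Let $\mathcal L(N)$ be all of $H^1(\Q_p,\widetilde N)$ if $\delta=0$, and the summand $N$
if $\delta=1$. Let $H(N)\subseteq H^1(\Q,\widetilde N)$ consist of the classes that are
unramified outside $p$ and lie in $\mathcal L(N)$ at $p$.

When $\delta=1$, the projection $N_{n+t}\to N_n$ kills $N_{n+t}[T]$, so $\mathcal L(N_n)$
is the group of local norms from level $n+t$. Also, inertia at $p$ then has no
invariants in $\widetilde N$, so a class that is unramified above $p$ is locally trivial there.
In all cases, therefore, $H(N_n)$ contains the everywhere unramified classes, and
$H(N_n)=W_n$ when $k=\Q$ and $q=p$.

\begin{lemma}\label{replemma}
There is a finitely generated $R_m$-module $Y=Y(k,q)$ such that
$H(N)=\Hom_R(Y,N)$, naturally in $N$.
\end{lemma}
\begin{proof}
Let $\mathfrak X$ be the Galois group of the maximal abelian pro-$p$ extension of
$L_\infty k$ unramified outside $f\ell p$. Complex conjugation is central in
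$\Gal(L_\infty k/\Q)$ and acts as $-1$ on $\widetilde N$. Restriction and
Lemma~\ref{locallemma}(a) therefore identify the classes unramified outside $p$ with the
equivariant homomorphisms $\mathfrak X\to\widetilde N$. When $\delta=1$, the condition at
$p$ says that the homomorphism kills the image of the local summand $\Z_p(1)$. So a
twist of a quotient of $\mathfrak X$ represents $H$. It is finitely generated by
Nakayama's lemma, since $H(\F_p)=W_0$ is finite.
\end{proof}

By this universal property, shrinking $k$ or $q$ replaces $Y$ by its tensor product with
the smaller ring. In particular $Y/(p,S)Y$ is the $\Omega$-module $Y_1=Y(\Q,p)$, which
does not depend on $\ell$.

The ring $N_n$ has the basis $T^uS^v$ with $u<p^n$ and $v<m$. Let $\mathrm{top}_n(x)$ be the
coefficient of $T^{p^n-1}S^{m-1}$ in $x$. The form $\mathrm{top}_n(xx')$ is perfect, and
multiplication by a norm element preserves top coefficients. Composing with
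$\mathrm{top}_n$ therefore gives an identification
\begin{equation}\label{duality}
\bigcup_n H(N_n)=Y^\vee ,
\end{equation}
where $\vee$ denotes the Pontryagin dual. The classes coming from the corresponding group
for $K_n$ are the characters of $Y/(S,\tau^{p^n}-1)Y$. In particular, $W=Y_1^\vee$.

Finally, we look at ramification above $p$. Take $k=\Q$ and $q=p$, and let $B_n$ be the
completion of $\B_n$ above $p$. Let $Q_n$ be the quotient of
$\mathcal L(N_n)\subseteq H^1(B_n,\F_p(\psi))$ by the unramified classes, and let
$Q_\infty=\varinjlim Q_n$. Then $V_n$ is the kernel of $W_n\to Q_n$. Let $Q_n'$ be the kernel
of the corestriction $Q_n\to Q_0$ if $p$ splits in $F_0$, and let $Q_n'=Q_n$ otherwise.
We call an $\Omega$-module \emph{uniserial} if it embeds in $\Omega^\vee$. Its submodules
are then totally ordered, the proper ones are finite, and its quotients are uniserial.

\begin{lemma}\label{ramlemma}
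We have $\dim Q_0=1$. The module $Q_\infty$ is uniserial, and $Q_n'\to Q_\infty$ is injective.
\end{lemma}
\begin{proof}
The first statement follows from the local Euler characteristic formula if $\delta=0$,
and from the definition if $\delta=1$.

If $p$ does not split in $F_0$, then $H^0(\Q_p,\widetilde N)=0$ for all $N$. Hence there are
no nonzero unramified classes and $\mathcal L$ is left exact. So $Q_n\to Q_\infty$ is
injective, and $Q_\infty[T]=Q_0$ has dimension 1, which implies that $Q_\infty$ is uniserial.

If $p$ splits, then $H^1(B_\infty,\F_p)[T]=H^1(\Q_p,\F_p)/H^1(\Gamma,\F_p)$ has dimension 1.
So $H^1(B_\infty,\F_p)$ and its quotient $Q_\infty$ are uniserial. The kernel of
$Q_n\to Q_\infty$ is $H^1(\Gamma^{p^n},\F_p)$. Corestriction maps it isomorphically onto
$H^1(\Gamma,\F_p)\simeq Q_0$, so it meets $Q_n'$ trivially.
\end{proof}

\section{Structure of the radical}

We describe the relations of $Y$ by means of the Cassels--Tate pairing. Let
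$D\subseteq H^1(\Q,\F_p(\chi))$ consist of the classes orthogonal at every place to the
local conditions defining $H(\F_p)$. In the Greenberg--Wiles formula \cite[(8.7.9)]{NSW},
only the term at $p$ survives, because $\psi$ is odd and $\chi\ne1$. It gives
$\dim W_0-\dim D=\dim Q_0=1$, so
$$
\dim D=r .
$$

Let $\mathcal E\colon 0\to\F_p\to N'\to N\to0$ be an exact sequence of finite $R_m$-modules.
At each place, the local condition for $N'$ maps onto that for $N$ and pulls back to that
for $\F_p$. Indeed, at $p$ this follows from $H^2(\Q_p,\F_p(\psi))=0$ if $\delta=0$, and
from Lemma~\ref{locallemma}(b) if $\delta=1$. At any other place, either the modules are
unramified or $H^1$ vanishes. Under these conditions there is a pairing
$$
\langle\ ,\ \rangle_{\mathcal E}\colon H(N)\times D\longrightarrow \tfrac1p\Z/\Z=\F_p
$$
whose left kernel is the image of $H(N')$. It is compatible with pullback of extensions
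and additive in $\mathcal E$. See \cite[Theorem 1.3, \S 1.2, and Definition 3.2]{MS}.
For cocycles $x$ and $y$ it is computed as follows. Lift $x$ to a cochain $\hat x$ with values in
$\widetilde N'$, and choose a 2-cochain $\beta$ with $d\beta=d\hat x\cup y$. At each place $v$,
lift $x$ to a local cocycle $x_v'$ that satisfies the local condition for $N'$. Then
\begin{equation}\label{CT}
\langle x,y\rangle_{\mathcal E}=\sum_v\inv_v\bigl((\hat x-x_v')\cup y-\beta\bigr).
\end{equation}

\begin{lemma}\label{extlemma}
There is an injective linear map
$$
o\colon\Ext^1_{R_m}(Y,\F_p)\longrightarrow\Hom(D,\F_p)
$$
such that $o(x^*\mathcal E)(y)=\langle x,y\rangle_{\mathcal E}$ for $x\in H(N)=\Hom_R(Y,N)$.
The maps $o$ for $Y$ and $Y_1$ are compatible with pullback along $Y\to Y_1$.
\end{lemma}
\begin{proof}
By the Artin--Rees lemma, $\Ext^1(Y,\F_p)=\varinjlim\Ext^1(Y/\m^iY,\F_p)$. The compatibility
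and additivity of the pairing show that the formula defines a linear map, and they give the last
statement. If $o(x^*\mathcal E)=0$, then $x$ lifts to $H(N')=\Hom_R(Y,N')$, so $x^*\mathcal E$ splits.
\end{proof}

Since $\Hom_R(Y,\F_p)=W_0$, there is a minimal presentation
$$
0\to Z\to R_m^{r+1}\to Y\to0 ,
$$
and $\Ext^1_{R_m}(Y,\F_p)=\Hom_R(Z,\F_p)$. Lemma~\ref{extlemma} shows that $Z$ can be generated
by $r$ elements.

\begin{proposition}\label{structprop}
There are integers $1\le a_1\le\dots\le a_r$ such that
$$
Y_1=(\Omega/T^{a_1})e_1\oplus\dots\oplus(\Omega/T^{a_r})e_r\oplus\Omega e_{r+1}.
$$
The $e_j$ can be chosen so that at most one member of the dual basis $x_1,\dots,x_{r+1}$ of
$W_0=\Hom_\Omega(Y_1,\F_p)$ lies outside $V_0$.
\end{proposition}
\begin{proof}
The module $Y_1$ has $r+1$ generators and at most $r$ relations, so its rank is at least 1.
Since $V$ is finite and $W/V\subseteq Q_\infty$ is uniserial, the rank is at most 1. This gives
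the decomposition.

By Lemma~\ref{ramlemma}, $V_0$ has codimension at most 1 in $W_0$. If $V_0\ne W_0$, let $h$ be
the largest index with $x_h\notin V_0$. For $j<h$, choose $u_j\in\F_p$ with $x_j-u_jx_h\in V_0$,
and replace $e_h$ by $e_h+\sum_{j<h}u_je_j$. This element has the same annihilator as $e_h$, and
the new dual basis has the required property.
\end{proof}

We fix such $e_j$ and $x_j$, and put
$$
a_{r+1}=\infty,\qquad a=a_1+\dots+a_r .
$$
The relations $T^{a_i}e_i$, $1\le i\le r$, form a basis of the relation module $Z_1$ of $Y_1$.
Let $\mathcal E_1,\dots,\mathcal E_r$ be the dual basis of
$\Ext^1_\Omega(Y_1,\F_p)=\Hom_\Omega(Z_1,\F_p)$. For $Y_1$, the map $o$ is bijective by a count
of dimensions. So there is a basis $y_1,\dots,y_r$ of $D$ that is dual to
$o(\mathcal E_1),\dots,o(\mathcal E_r)$. None of these choices involves $\ell$.

\section{Cyclotomic units}

Let $\zeta_M=e^{2\pi i/M}$. For admissible $k$, let $\eta_n$ be the $\chi$-component of
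$$
\mathrm{Norm}_{\Q(\zeta_{f\ell p^{n+1}})/K_nk}\,(1-\zeta_{f\ell p^{n+1}})
$$
in $\mathcal O_{K_nk}^\times\otimes\Z_p$. Modulo $q$th powers, it is an ordinary cyclotomic unit.
The $\eta_n$ are compatible with norms as $n$ and $k$ vary. Hence $\eta_n\in H(N_n)$, and
together they define a homomorphism
$$
\eta\colon Y\longrightarrow\varprojlim N_n=R_m
$$
that is compatible with shrinking $k$ and $q$.

If $\delta=1$, then $K_0k\subseteq\Q(\zeta_{f\ell})$ and $p$ splits completely in $K_0k$. The norm
of $1-\zeta_{f\ell p}$ to $\Q(\zeta_{f\ell})$ is $(1-\zeta_{f\ell})^{1-\mathrm{Frob}_p^{-1}}$,
so $\eta_0=1$. Thus, in all cases,
\begin{equation}\label{trivzero}
\eta(Y)\subseteq T^\delta R_m .
\end{equation}

\begin{lemma}\label{mclemma}
For $k=\Q$ and $q=p$, we have $\dim\Omega/\eta(Y_1)\le a+\delta$.
\end{lemma}
\begin{proof}
Let $\Lambda=\Z_p[[T]]$, $E_\infty=\varprojlim(E_n\otimes\Z_p)^\chi$, and
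$X^+=\varprojlim A(K_n)^\chi$. Our $\eta\in E_\infty$ is the usual generator of the cyclotomic
units multiplied by $1-\mathrm{Frob}_\ell^{-1}$, and this factor is a unit of $\Lambda$ because
$\chi(\ell)=-1$. The main conjecture (\cite{MW}; see \cite[\S 3.2]{Ru}) says that
$E_\infty/\Lambda\eta$ and $X^+$ are torsion modules with the same characteristic ideal. Since
$\mu=0$, they are finitely generated $\Z_p$-modules of the same rank.

Let $\HH^i$ be the inverse limit of the cohomology groups of $\Z_p(1)\otimes\chi^{-1}$ over
$\B_n$, with ramification restricted to $fp\infty$. Define $\overline\HH^i$ in the same way with
coefficients $\F_p(\psi)$. Kummer theory and the description of the Brauer group give an exact
sequence
$$
0\to E_\infty\to\HH^1\to\Z_p^\delta\to X^+\to\HH^2\to\Z_p^\delta\to0 .
$$
The terms $\Z_p^\delta$ come from the valuations and local invariants above $p$; the primes dividing
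$f$ contribute nothing, since $\chi$ ramifies there. It follows that $M=\HH^1/\Lambda\eta$ and
$\HH^2$ are finitely generated $\Z_p$-modules of the same rank.

Since $H^0$ and $H^3$ vanish, $\HH^1$ has no $p$-torsion, $\overline\HH^2=\HH^2/p$, and
$$
0\to\HH^1/p\to\overline\HH^1\to\HH^2[p]\to0
$$
is exact. Now $\overline\HH^1$ contains $\varprojlim W_n=\Hom_\Omega(Y_1,\Omega)\simeq\Omega$, while
$M/p$ and $\HH^2[p]$ are finite. So $\eta$ is not a torsion element of the $\Omega$-module
$\HH^1/p$, which implies that $M$ has no $p$-torsion. Therefore
$$
\dim\overline\HH^1/\Omega\eta=\rank M+\dim\HH^2[p]=\dim\HH^2/p=\dim\overline\HH^2 .
$$
Corestriction is surjective on $H^2$, so $\overline\HH^2$ equals $H^2$ at level $n$ for large $n$.
At that level, $\dim H^1-\dim H^2=p^n$ by the global Euler characteristic formula. Also,
$\dim H^1\le\dim W_n+\delta\le p^n+a+\delta$ by Lemma~\ref{locallemma} and
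Proposition~\ref{structprop}. Thus $\dim\overline\HH^2\le a+\delta$. Finally,
$$
\Omega/\eta(Y_1)\simeq\Hom_\Omega(Y_1,\Omega)/\Omega\eta\subseteq\overline\HH^1/\Omega\eta ,
$$
and the lemma follows.
\end{proof}

\section{The auxiliary prime}

When $k\ne\Q$, there is an extension of $R_m$-modules
$$
\mathcal E_S\colon\quad 0\to\F_pS\to\F_p[S]/(S^2)\to\F_p\to0 ,
$$
with $T$ acting as 0. We show that its pairing can be prescribed by choosing $\ell$.

\begin{proposition}\label{primeprop}
Let $m'>1$ be a power of $p$. There is a set of primes $\ell\equiv1\pmod{m'}$ of positive density
with the following properties. The subfield $k'\subseteq\Q(\zeta_\ell)$ of degree $m'$ is admissible,
and for some $c\in\F_p^\times$,
$$
\langle x_j,y_i\rangle_{\mathcal E_S}=
\begin{cases}c&\text{if } j=i+1,\\ 0&\text{otherwise.}\end{cases}
$$
\end{proposition}
\begin{proof}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $fp\infty$.
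Let $P$ be the splitting field of the polynomials $X^{m'}-v$ for the primes $v\mid fp$.
Since $[P:\Q(\zeta_p)]$ is odd, $F_0\not\subseteq P$. Choose $\varphi_0\in G$ trivial on $P$ and
nontrivial on $F_0$. Then $\psi(\varphi_0)=\chi(\varphi_0)=-1$, so we can represent the $x_j$ and
$y_i$ by cocycles on $G$ that vanish at $\varphi_0$. We write $\mu_p$ additively and identify it
with $\F_p$ as a group.

The class $x_j\cup y_i$ lies in $H^2(G,\mu_p)=\mathrm{Br}(\Z[1/fp])[p]$. Its invariants at the
primes dividing $f$ vanish by Lemma~\ref{locallemma}(a), so its invariant at $p$ vanishes too. Hence
there is a cochain $\xi_{ij}\colon G\to\mu_p$ with $d\xi_{ij}=x_j\cup y_i$, that is,
\begin{equation}\label{heis}
\xi_{ij}(gh)=\xi_{ij}(g)+g\xi_{ij}(h)-x_j(g)\cdot gy_i(h).
\end{equation}

Let $G_1\subset G$ be the subgroup fixing $PF_0$. On $G_1$, the $x_j$ and $y_i$ are homomorphisms to
$\F_p$. We claim that these $2r+1$ homomorphisms are linearly independent. The image of $\varphi_0$
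is central in $G/G_1$ and acts as $-1$ on $\F_p(\psi)$ and $\F_p(\chi)$, so restriction to $G_1$ is
injective on $H^1$ for both modules. Moreover, the $x_j$ and the $y_i$ lie in opposite eigenspaces of
$\Hom(G_1,\F_p)$ for complex conjugation. This proves the claim.

Choose $g_j,h_i\in G_1$ dual to the family $x_j,y_i$. If $\gamma$ is a product of commutators of
$G_1$, then all $x_j$ and $y_i$ vanish at $\gamma$, and (\ref{heis}) gives
$\xi_{ij}(\gamma g)=\xi_{ij}(\gamma)+\xi_{ij}(g)$ for $g\in G$. For $g,h\in G_1$ we obtain
$$
\xi_{ij}(hgh^{-1}g^{-1})=\xi_{ij}(hg)-\xi_{ij}(gh)=x_j(g)y_i(h)-x_j(h)y_i(g).
$$
Multiplying an element of $G$ on the left by $h_ig_jh_i^{-1}g_j^{-1}$ therefore adds 1 to the value of
$\xi_{ij}$ and changes the value of no other $\xi$, $x$, or $y$. Starting from $\varphi_0$, we reach an
element $\varphi\in G_1\varphi_0$ at which all $x_j$ and $y_i$ vanish, and such that $\xi_{ij}(\varphi)$
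is 1 for $j=i+1$ and 0 otherwise.

All of these cochains factor through the Galois group of a finite extension containing $PF_0$. By
Chebotarev's theorem, a set of primes $\ell\nmid fp$ of positive density have $\varphi$ as a Frobenius element
in this extension. Such an $\ell$ is inert in $F_0$ and splits completely in $P$. So
$\ell\equiv1\pmod{m'}$ and each $v\mid fp$ is an $m'$th power mod $\ell$, which means that $k'$ is
admissible. On the corresponding decomposition group at $\ell$, the cocycles $x_j$ and $y_i$ vanish
identically, and $\xi_{ij}$ is an unramified homomorphism.

It remains to evaluate (\ref{CT}). An element $g\in G_\Q$ acts on the twist of $\F_p[S]/(S^2)$ by
$\psi(g)(1+\kappa(g)S)$, where $\kappa\colon\Gal(k'/\Q)\to\F_p$ is a nonzero homomorphism. Lift $x_j$ to
$\hat x=x_j\cdot1$. Then $d\hat x=(\kappa\cup x_j)S$, so we can take $\beta=-\kappa\cup\xi_{ij}$.

For $v\nmid f\ell p$ we can take $x_v'$ unramified, and then the term at $v$ is an unramified class in
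$H^2(\Q_v,\mu_p)$, hence 0. The real place contributes nothing, since $p$ is odd. For $v\mid fp$, the
character $\kappa$ vanishes locally. We can then take $x_v'=\hat x$, which satisfies the condition at
$p$ because $\mathcal E_S$ splits over $\Z_p[[T]]$. The term is again 0. At $\ell$ we have $\hat x=0$,
and we take $x_\ell'=0$. Therefore
$$
\langle x_j,y_i\rangle_{\mathcal E_S}=\inv_\ell(\kappa\cup\xi_{ij})=c\,\xi_{ij}(\varphi),
$$
with $c$ independent of $i$ and $j$. Since $\kappa$ is ramified at $\ell$, it is not orthogonal to the
unramified classes, so $c\ne0$.
\end{proof}

\section{Minors}

Consider the ideal
$$
I=\prod_{i=1}^r(T^{a_i},S)\subseteq\F_p[[T,S]].
$$
Since $a_1\le\dots\le a_r$, it is minimally generated by the monomials
$$
\pi_j=T^{a_1+\dots+a_{j-1}}S^{r+1-j},\qquad 1\le j\le r+1 .
$$
Let $m_0$ be the least power of $p$ that exceeds $r$ (so $m_0=1$ if $r=0$).

\begin{proposition}\label{keyprop}
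Let $m=m_0q/p$, let $\ell$ be as in Proposition~\ref{primeprop} for $m'=mq$, and let $k\subset k'$ have
degree $m$. There is an ideal $J\subseteq R$ with the following properties.\newline
(a) The reduction of $J$ mod $p$ is $I$, and $S_m\in SJ$.\newline
(b) There is an isomorphism $Y(k,q)\simeq J/S_mJ$ under which $\eta$ becomes the map $x\mapsto T^\delta x$
from $J/S_mJ$ to $R_m$.\newline
(c) The induced isomorphism $Y_1/TY_1\simeq I/\m I$ takes $e_j$ to a nonzero multiple of $\pi_j$.
\end{proposition}
\begin{proof}
Let $Y'=Y(k',q)$. Lift the $e_j$ to generators of $Y'$, and let $Z$ be the module of relations. It maps
onto $Z_1$ and can be generated by $r$ elements, so $Z/\m Z\simeq Z_1/TZ_1$. Therefore $Z$ is generated by
lifts of the $T^{a_i}e_i$. We represent these by vectors $z_i\in R^{r+1}$ and write
$$
z_i\equiv T^{a_i}e_i+S\sum_ju_{ij}e_j\pmod p .
$$
Let $\bar u_{ij}$ be the image of $u_{ij}$ in $R/\m=\F_p$. The map $R^{r+1}\to\F_p[S]/(S^2)$ given by the $j$th
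coordinate lifts $x_j$ and sends $z_i$ to $\bar u_{ij}S$. So $x_j^*\mathcal E_S$ is the pullback of
$\sum_i\bar u_{ij}\mathcal E_i$. Lemma~\ref{extlemma} and the choice of the $y_i$ give
$\bar u_{ij}=\langle x_j,y_i\rangle_{\mathcal E_S}$.

By Proposition~\ref{primeprop}, the reduction of $z_i$ mod $p$ is congruent, modulo the ideal
$\m\cdot(T^{a_i},S)$, to the $i$th row of
$$
\begin{pmatrix}
T^{a_1}&cS\\
&T^{a_2}&cS\\
&&\ddots&\ddots\\
&&&T^{a_r}&cS
\end{pmatrix}.
$$
Deleting the $j$th column of this matrix leaves the determinant $c^{r+1-j}\pi_j$. Let $\Delta_j$ be the
corresponding signed minor of the matrix with rows $z_i$. Since determinants are linear in each row, the
reduction of $\Delta_j$ mod $p$ satisfies
\begin{equation}\label{minors}
\Delta_j\equiv\pm c^{r+1-j}\pi_j\pmod{\m I}.
\end{equation}
Let $J=(\Delta_1,\dots,\Delta_{r+1})$, with $J=R$ if $r=0$. By Nakayama's lemma, $J$ reduces to $I$.

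The ideal $J+pR$ contains $T^a$ and $S^r$. Since $q=p^t$, we have $(J+pR)^t\subseteq J$. For each power
$h\ge m_0$ of $p$, the elements
$$
S_{m_0}/S\equiv S^{m_0-1},\qquad S_{ph}/S_h\equiv S^{(p-1)h}\pmod p
$$
lie in $J+pR$. Both $S_m/S$ and $\rho=S_{m'}/S_m$ are products of $t$ such elements, so both lie in $J$.
This proves (a).

The Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} says that, if the ideal of maximal minors of an
$r\times(r+1)$ matrix has depth at least 2, then $e_j\mapsto\Delta_j$ identifies the quotient of $R^{r+1}$ by the
rows with that ideal. Our $J$ contains powers of $T$ and $S$, which form a regular sequence. Hence
$$
Y'\simeq J/S_{m'}J,\qquad Y(k,q)\simeq J/S_mJ .
$$

By (\ref{trivzero}), the map $\eta$ for $k'$ is induced by $T^\delta\phi$ for an $R$-linear map
$\phi\colon J\to R_{m'}$. For all $x\in J$,
$$
x\phi(\rho)=\phi(x\rho)=\rho\phi(x).
$$
The ring $R/\rho R$ is free over $(\Z/q\Z)[[T]]$, since $\rho$ is a distinguished polynomial in $S$. Taking $x$
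to be a power of $T$, we find that $\phi(\rho)=\rho u$ for some $u\in R$. Then $\rho(\phi(x)-ux)=0$ in
$R/\rho S_mR$ for all $x\in J$, so $\phi(x)\equiv ux\pmod{S_m}$. Thus the map $\eta$ for $k$ is
$x\mapsto T^\delta ux$.

Reducing mod $(p,S)$ gives $\eta(Y_1)=uT^{a+\delta}\Omega$, so $u$ is a unit by Lemma~\ref{mclemma}. Composing our
isomorphism with multiplication by $u$ yields (b), and (c) follows from (\ref{minors}).
\end{proof}

\section{Kummer generators}

We can now prove the main result. Take $q=p$ and $m=m_0$, and put
$$
b_j=\delta+a_1+\dots+a_{j-1}.
$$
For $1\le j\le r+1$ and $0\le i<a_j$, choose any $\nu$ with $p^\nu>b_j+i$ and define
$$
\varepsilon_{j,i}=\eta_\nu^{\,(\tau-1)^{p^\nu-1-b_j-i}\,(\sigma-1)^{m-r-2+j}} .
$$
We regard this unit as an element of $(K_\infty k)^\times$ mod $p$th powers, a group that contains $W$.
The $\varepsilon_{j,i}$ with $j$ fixed form the \emph{$j$th chain}.

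\begin{theorem}\label{mainthm}
Let $p$ be an odd prime and let $F_0\not\subseteq\Q(\zeta_p)$ be an imaginary quadratic field. Let $m$ be the least
power of $p$ that exceeds $r$. For a set of primes $\ell$ of positive density, with $k\subseteq\Q(\zeta_\ell)$ of
degree $m$, the following hold for all $n\ge0$.\newline
(a) The $\varepsilon_{j,i}$ do not depend on $\nu$ and lie in $W$. Those with $i<p^n$ form a basis of $W_n$, and
$$
\varepsilon_{j,i}^{\tau-1}=\varepsilon_{j,i-1}\quad(i\ge1),\qquad\varepsilon_{j,0}^{\tau-1}=1 .
$$
At most one of the $\varepsilon_{j,0}$ is ramified over $L_0$.\newline
(b) Let $c_j$ be the number of $i<\min(a_j,p^n)$ such that $\varepsilon_{j,i}$ is ramified over $L_n$. If $p$
splits in $F_0$ and there is an index $h\ne j$ such that $a_h\ge p^n$ and $\varepsilon_{h,0}$ is ramified over
$L_0$, let $c_j'=c_j+1$. Otherwise let $c_j'=c_j$. Then
$$
\rank A_n=\sum_{j=1}^{r+1}\min(a_j,p^n)-\max_j c_j' .
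$$
(c) We have $\lambda\ge a$. For $0\le i<p^n-1$,
$$
\lambda>a+i\iff L_n(\varepsilon_{r+1,i}^{1/p})/L_n\text{ is unramified.}
$$
(d) For $j\le r$ and $i<a_j$, there is a unique $\gamma_{j,i}$ in the span of the $\varepsilon_{r+1,s}$ with
$s\ge\lambda-a$ such that $\varepsilon_{j,i}\gamma_{j,i}\in V$. These products, together with the
$\varepsilon_{r+1,i}$ for $i<\lambda-a$, form a basis of $V$.
\end{theorem}
\begin{proof}
Choose $\ell$ as in Proposition~\ref{keyprop}, so that $Y=I/S^mI$. Under (\ref{duality}), the unit
$\eta_\nu^\theta$ is the character $x\mapsto\mathrm{top}_\nu(\theta T^\delta x)$ of $Y$. Therefore
$\varepsilon_{j,i}$ is the character
$$
x\longmapsto\text{the coefficient of }T^i\pi_j\text{ in }x ,
$$
which does not depend on $\nu$.

Both $I$ and $SI$ are monomial ideals, and $T^{a_j}\pi_j=S\pi_{j+1}$ for $j\le r$. The monomials in $I$ but not in
$SI$ are exactly the $T^i\pi_j$ with $0\le i<a_j$. Hence
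$$
I/SI=\bigoplus_{j=1}^{r}(\Omega/T^{a_j})\pi_j\ \oplus\ \Omega\pi_{r+1},
$$
and the $\varepsilon_{j,i}$ are the basis of $W=(I/SI)^\vee$ dual to these monomials. This gives the action of
$\tau-1$, and also the basis of $W_n=W[T^{p^n}]$. By Proposition~\ref{keyprop}(c), $\varepsilon_{j,0}$ is a nonzero
multiple of $x_j$. Proposition~\ref{structprop} now completes the proof of (a).

For (b), let $U$ be the image of $W_n$ in $Q_n$, so that $\rank A_n=\dim W_n-\dim U$. Let $u_j\in U$ be the
image of the last member of the $j$th chain that lies in $W_n$. The $u_j$ generate $U$, and $\dim\Omega u_j=c_j$.
The norm from $K_n$ to $K_0$ acts on $W_n$ as $T^{p^n-1}$. So the norm of this last member is $\varepsilon_{j,0}$
if $a_j\ge p^n$, and is trivial otherwise. It follows that $u_h\notin Q_n'$ exactly when $p$ splits in $F_0$,
$a_h\ge p^n$, and $\varepsilon_{h,0}$ is ramified over $L_0$. By (a), there is at most one such $h$.

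By Lemma~\ref{ramlemma}, $Q_n'$ is uniserial. If there is no such $h$, then $U\subseteq Q_n'$ and
$\dim U=\max c_j$. If there is one, then $U\cap Q_n'$ has codimension 1 in $U$, and it is generated by $Tu_h$ and
the $u_j$ with $j\ne h$. Its dimension is the largest of $c_h-1$ and the $c_j$ with $j\ne h$. In both cases
$\dim U=\max c_j'$, which proves (b).

Let $C$ be the span of the last chain. It is infinite and uniserial, and it has codimension $a$ in $W$. Since $V$ is
finite, $C$ has infinite image in the uniserial module $W/V$. Therefore
\begin{equation}\label{span}
W=V+C,\qquad\dim(V\cap C)=\lambda-a .
\end{equation}
So $V\cap C$ is spanned by the $\varepsilon_{r+1,i}$ with $i<\lambda-a$, and (d) follows. If $i<p^n-1$, then
$\varepsilon_{r+1,i}\in TW_n$, so its image in $Q_n$ lies in $Q_n'$. By Lemma~\ref{ramlemma}, it belongs to $V$ if
and only if it belongs to $V_n$. This proves (c).
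\end{proof}

{\bf Remark.} If $r=\delta=0$, then $k=\Q$ and there is only one chain. Its members in $W_n$ are the units
$\eta_n^{(\tau-1)^{p^n-1-i}}$ of $K_n$. Part (b) says that $\rank A_n\le p^n$, and that $\rank A_n>i$ if and only if
$\varepsilon_{1,i}$ is unramified over $L_n$. For $p=3$ and $n=1$, these units agree mod cubes with those of
\cite[Theorem 2]{HW}, up to a triangular change of basis.

\section{Kummer generators of higher exponent}

\begin{theorem}\label{expthm}
Let $p$ and $F_0$ be as in Theorem~\ref{mainthm}, and let $q>1$ be a power of $p$. For a set of primes $\ell$ of positive
density, with $k\subseteq\Q(\zeta_\ell)$ of degree $m_0q/p$, the following hold.\newline
(a) Let $\alpha\in(K_\infty^\times/(K_\infty^\times)^q)^\chi$ be such that $L_\infty(\alpha^{1/q})/L_\infty$ is
unramified. Then $\alpha$ is $\eta_\nu^\theta$ times a $q$th power in $K_\infty k$, for some $\nu$ and some
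$\theta\in\Z[\tau,\sigma]$.\newline
(b) For every $n$, the maximal unramified abelian extension of $F_n$ of exponent dividing $q$ lies in the splitting
field over $\Q$ of
$$
(1-X^q)^{f\ell p^\nu}-1
$$
when $\nu$ is large. If $q$ kills $A_n$, this extension is the Hilbert $p$-class field of $F_n$.
\end{theorem}
\begin{proof}
Choose $\ell$ as in Proposition~\ref{keyprop}. As $\nu$ and $\theta$ vary, the maps
$x\mapsto\mathrm{top}_\nu(\theta x)$ run through all characters of $R_m$. Under (\ref{duality}), the units
$\eta_\nu^\theta$ therefore give all characters of $Y$ that vanish on the kernel of $\eta$. Since $T$ is not a zero
divisor in $R_m$, this kernel is $(J\cap S_mR)/S_mJ$. It lies in $SY$, because $S_m\in SJ$.

The class $\alpha$ is already everywhere unramified at some finite level, and it comes from $K_\infty$. So it is a
character of $Y/SY$, and (a) follows.

The group $\Gal(L_\infty/\B_\infty)$ acts on $A_n$ through $\psi$. Over $L_\infty$, the extension in (b) is therefore
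generated by the $q$th roots of finitely many $\alpha$ as in (a). Each $\eta_\nu^\theta$ is, mod $q$th powers, a product of
numbers $1-\zeta$ with $\zeta^{f\ell p^{\nu+1}}=1$. The union of the splitting fields in (b) contains $L_\infty k$ and the
$q$th roots of all these numbers. This proves (b).
\end{proof}

\section{Smaller fields}

It is natural to ask whether a smaller field than $K_\infty k$ would do.

\begin{proposition}\label{sharpprop}
(a) Let $k$ be any finite abelian $p$-extension of $\Q$ that is disjoint from $\B_\infty$. Suppose that the conjugates of one
element of $K_\infty k$ generate a group containing $W_0$ mod $p$th powers. Then $[k:\Q]\ge m_0$.\newline
(b) For $k=\Q$, the elements of $V$ of the form $\eta_\nu^\theta$ make up a subspace of codimension $a$. In particular,
they fill $V$ if and only if $r=0$.\newline
(c) Assume $\delta=0$, and let $\lambda^+$ be the $\lambda$-invariant of the groups $A(K_n)^\chi$. The elements of $V$ that
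are represented by units of $K_\infty$ make up a subspace of codimension $\lambda^+$.
\end{proposition}
\begin{proof}
The $\chi$-part of the group in (a) is generated by $[k:\Q]$ elements over the principal ideal domain $\Omega$. Its submodule
$W_0$ needs $r+1$ generators, so $[k:\Q]>r$.

When $k=\Q$, the $\eta_\nu^\theta$ are the characters of $Y_1$ that vanish on the kernel of $\eta$. This kernel is the
torsion submodule, so these characters make up $T^aW=C$. Part (b) follows from (\ref{span}).

Let $E\subseteq W$ be the subgroup represented by units. Since $\mu=0$, Iwasawa's description of the direct limit gives
$\varinjlim A(K_n)^\chi\simeq(\Q_p/\Z_p)^{\lambda^+}$. So (\ref{unitseq}) yields $\dim W/E=\lambda^+$. Since $C\subseteq E$,
we have $W=V+E$ by (\ref{span}), and (c) follows.
\end{proof}

Thus the degree of $k$ in Theorem~\ref{mainthm}(a) is the best possible, and the auxiliary prime is needed as soon as $r>0$.
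Part (c) shows that, for $\delta=0$, the units of $K_\infty$ supply all the Kummer generators exactly when $\lambda^+=0$
(compare \cite{Ich}). This is Greenberg's conjecture for $\chi$. Theorems~\ref{mainthm} and \ref{expthm} do not depend on it.

\smallskip

\noindent
{\bf Example.} Let $p=3$ and $3\nmid d$, and suppose that the class groups of $K_0$ and $K_1$ both have 3-rank 1. By
(\ref{unitseq}), $r=1$ and $a_1=1$, so $k$ is cubic. The three units of \cite{HW} are replaced by the following basis of $W_1$:
$$
\varepsilon_{1,0}=\eta_0^{\sigma-1},\quad
\varepsilon_{2,0}=\eta_1^{(\tau-1)(\sigma-1)^2},\quad
\varepsilon_{2,1}=\eta_1^{(\sigma-1)^2},\quad
\varepsilon_{2,2}=\eta_2^{(\tau-1)^5(\sigma-1)^2}.
$$
Whether 3 is split or inert in $F_0$, we have $\lambda\ge2$ if and only if $\varepsilon_{2,0}$ is unramified over $L_1$, and
$\lambda\ge3$ if and only if $\varepsilon_{2,1}$ is unramified over $L_1$.

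\end{document}
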